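\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{url,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Tev}{\mathsf{Tev}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}

\title{Tevelev degrees and pairs of divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the formula of Cela, Pandharipande, and Schmitt
for the Tevelev degrees $\Tev_{g,\ell,r}$, for all values of the three
parameters. The curve remains fixed and nonsingular. A rational function
is recorded by its divisors of poles and zeros, and the Tevelev degree is
a sum of bidegrees of the variety of such pairs. By Abel's theorem and
Jacobi inversion, each bidegree is a difference of two binomial
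coefficients. No degeneration, recursion, Schubert calculus, or excess
intersection formula is used.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Tevelev degrees}

How many maps of degree $d$ from a general pointed complex curve of genus
$g$ to $\PP^1$ take prescribed values at the markings? For $g=2d-2$, the
answer is Castelnuovo's number of pencils \cite{Cast}. For $d=g+1$, Tevelev
\cite{Tev} found the answer $2^g$. Cela, Pandharipande, and Schmitt
\cite{CPS} placed both counts in the following family.

Let $g\geq 0$, $\ell\in\mathbb{Z}$, and $r\geq 1$. Throughout the paper,
$$d=g+1+\ell \ \ \ \text{and} \ \ \ n=g+3+2\ell=2d-g+1\, .$$
Suppose
\begin{equation}\label{range}
r\leq d \ \ \ \text{and} \ \ \ r\leq n-2\, .
\end{equation}
A point of the Hurwitz space $\mathcal{H}_{g,d,n,r}$ is a degree $d$ cover
of a nonsingular rational curve by a nonsingular connected genus $g$ curve
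$(C,p_1,\ldots,p_n)$, with $2g+2d-2$ ordered simple branch points. The last
$r$ markings have a common image. The $n-r+1$ images of the markings are
distinct from each other and from the branch points. The space
$\mathcal{H}_{g,d,n,r}$ is dense in its compactification by admissible
covers \cite{HM}. Keeping only the pointed domain and the pointed target
gives a morphism
$$\tau_{g,\ell,r}:\overline{\mathcal{H}}_{g,d,n,r}\rightarrow
\overline{\mathcal{M}}_{g,n}\times\overline{\mathcal{M}}_{0,n-r+1}$$
between spaces of equal dimension. The {\em Tevelev degree} is
$$\Tev_{g,\ell,r}=\frac{\deg(\tau_{g,\ell,r})}{(2g+2d-2)!}\, .$$
When \eqref{range} fails, $\Tev_{g,\ell,r}$ is set equal to $0$.

\subsection{Results for all \texorpdfstring{$\ell$}{l}}

All of these degrees were calculated in \cite{CPS}. We will prove the
result in the following form, in which empty sums are $0$ and
$\binom{g}{k}=0$ unless $0\leq k\leq g$.

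\begin{theorem}\label{main}
For all $g\geq 0$, $\ell\in\mathbb{Z}$, and $r\geq 1$,
$$\Tev_{g,\ell,r}=\sum_{i=r}^{n-1}
\left[\binom{g}{d-i}-\binom{g}{d}\right].$$
\end{theorem}

\noindent $\bullet$ If $\ell\geq 0$, then $\binom{g}{d}=0$ and $d-n+1<0$, so
\begin{equation}\label{positive}
\Tev_{g,\ell,r}=\sum_{k=0}^{d-r}\binom{g}{k}
=2^g-\sum_{k=0}^{r-\ell-2}\binom{g}{k}\, .
\end{equation}
Formula \eqref{positive} contains Tevelev's count and
\cite[Theorems 1--3]{CPS}.

\vspace{5pt}
\noindent $\bullet$ If $n=3$ and $r=1$, the sum reduces to the Catalan
number $\binom{2d-2}{d-1}-\binom{2d-2}{d}$ of Castelnuovo.

\vspace{5pt}
In general, a rearrangement of the sum gives the main theorem of
\cite{CPS} in its original form.

\begin{theorem}[{\cite[Theorems 6 and 12]{CPS}}]\label{closed}
Let $g\geq 0$, $\ell\in\mathbb{Z}$, and $r\geq 1$. The degree
$\Tev_{g,\ell,r}$ vanishes if $g<r-2\ell-1$. Otherwise, it equals

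\vspace{5pt}
\noindent $\bullet$ for $r=1$,
$$2^g-2\sum_{k=0}^{-\ell-2}\binom{g}{k}
+(-\ell-2)\binom{g}{-\ell-1}+\ell\binom{g}{-\ell}\, ,$$

\noindent $\bullet$ for $r>1$,
$$2^g-2\sum_{k=0}^{-\ell-2}\binom{g}{k}
+(r-\ell-3)\binom{g}{-\ell-1}+(\ell-1)\binom{g}{-\ell}
-\sum_{k=-\ell+1}^{r-\ell-2}\binom{g}{k}\, .$$
\end{theorem}

The genus recursion and the path counting formula of \cite{CPS} follow from
Theorem \ref{main} by Pascal's rule, see Section \ref{paths}.

\subsection{Degenerations}

The earlier proofs of Theorem \ref{closed} pass to singular or tropical
curves. In \cite{CPS}, a fiber of $\tau_{g,\ell,r}$ over a nodal curve is
analyzed by excess intersection theory, and the resulting recursion is then
solved. Farkas and Lian \cite{FL} reduce to genus $0$ by limit linear
series, remove the constant maps by an incidence correspondence, and arrive
at Schubert integrals, which must then be evaluated. For $r>1$, the details
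are given by Cela and Lian \cite{CL}, who also allow several special fibers
and ramification. Lian \cite{Lian} extends the $r=1$ calculation to
projective spaces using complete collineations, and the Schubert integrals
are interpreted combinatorially in \cite{GRB,LS}. A third proof, by a
correspondence theorem and an enumeration of tropical covers, is due to
Cavalieri and Dawson \cite{CD} in Tevelev's case and to Dawson \cite{Daw}
in general.

Calculations on a fixed nonsingular curve go back to Bertram,
Daskalopoulos, and Wentworth \cite{BDW}. For $r=1$, they lead to the
virtual count $2^g$, see also \cite{BP}. When $\ell<0$, the virtual count
includes contributions of constant maps with base points and differs from
the Tevelev degree.

\subsection{Poles and zeros}

We also fix the curve $C$, but we work in the square $C_d\times C_d$ of its
symmetric product. By Abel's theorem, the pairs of linearly equivalent
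divisors form a fiber of the difference map to the Jacobian. The fiber is
the union of the diagonal, which accounts for the constant functions, and a
locus $Z$ of dimension $n-1$. The proof has two steps.

\vspace{5pt}
\noindent $\bullet$ The bidegrees of the fiber class are the numbers
$\binom{g}{d-i}$. The diagonal contributes {\em the same amount} to each of
them. One bidegree of $Z$ is zero, since $f$ and $f-c$ have the same poles.
The common contribution must therefore be $\binom{g}{d}$.

\vspace{5pt}
\noindent $\bullet$ A function is determined up to scale by its poles and
zeros, so the functions of degree $d$ are compactified by a $\PP^1$-bundle
over $Z$. General incidence conditions miss the boundary, and the Tevelev
degree is a sum of bidegrees of $Z$.

\vspace{5pt}
Several ingredients are borrowed. The linear equations which express
incidence conditions on a pair of sections are those of \cite{BDW,FL}.
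Lemma \ref{dimension} is the classical Brill-Noether theory of pencils, see
\cite{AC,ACGH}, and the degree of the difference map is also classical
\cite[Chapter V, Exercises D]{ACGH}. We include the proofs of both.
Removing a diagonal contribution is the idea behind the double point
formula \cite[Section 9.3]{Ful}, and difference maps are a familiar tool
for counting special pencils, see for example \cite{CT}. The points which
appear to be new are the use of $Z$ for Tevelev degrees and the
determination of the diagonal term by a vanishing bidegree.

\section{Rational functions}\label{functions}

We assume \eqref{range} until Section \ref{conclusion}. In particular,
$d\geq 1$ and $n\geq 3$.

Call a rational function $f:C\rightarrow\PP^1=\CC\cup\{\infty\}$ on a genus
$g$ curve {\em simple} if $f$ has degree $d$ and has $2g+2d-2$ distinct
branch points in $\CC$. By the Riemann-Hurwitz formula, a simple function
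is simply branched and has $d$ distinct poles.

In characteristic $0$, the degree of $\tau_{g,\ell,r}$ is the number of
points in a general fiber, and these lie in the dense open set
$\mathcal{H}_{g,d,n,r}$. Write a general pointed target as
$(\PP^1,t_1,\ldots,t_{n-r},\infty)$. Division by $(2g+2d-2)!$ removes the
ordering of the branch points. Hence, for a general curve $C$, general
points $p_i\in C$, and general values $t_i\in\CC$, {\em the degree
$\Tev_{g,\ell,r}$ is the number of simple functions $f$ on $C$ which are
unbranched over the $t_i$ and satisfy}
\begin{equation}\label{incidence}
f(p_i)=t_i \ \ \text{for}\ i\leq n-r\, ,\ \ \ \ \ \
f(p_i)=\infty \ \ \text{for}\ i>n-r\, .
\end{equation}

\section{Pairs of divisors}

\subsection{Notation}

Fix a general curve $C$ of genus $g$ with Jacobian $J=\mathrm{Pic}^0(C)$.
Let $C_d$ be the variety of effective divisors of degree $d$, and let
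$\Delta\subset C_d\times C_d$ be the diagonal. The difference map is
$$\phi:C_d\times C_d\rightarrow J\, ,\ \ \ \ (D,D')\mapsto\OO_C(D-D')\, .$$
Let $Z\subset C_d\times C_d$ be the closure of
$\phi^{-1}(0)\setminus\Delta$, with the reduced structure.\footnote{We do
not need to know that $Z$ is irreducible, or even nonempty. In genus $0$,
the Jacobian is a point, and all the arguments apply without change.}

For $p\in C$, the conditions $p\in D$ and $p\in D'$ define divisors in
$C_d\times C_d$. Their classes
$$x,y\in H^2(C_d\times C_d,\mathbb{Z})$$
do not depend on $p$.

\subsection{Riemann's count}

\begin{lemma}\label{dimension}
The locus $Z$ has pure dimension $n-1$. There is a dense open set
$Z^\circ\subset Z$ such that
\begin{enumerate}
\item[(i)] every point of $Z^\circ$ is of the form $(f^*\infty,f^*0)$ for a
simple function $f$,
\item[(ii)] $\phi$ is a submersion at every point of $Z^\circ$. In
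particular, $Z^\circ$ is nonsingular.
\end{enumerate}
\end{lemma}

\begin{proof}
For $1\leq e\leq d$, consider the moduli space $\mathcal{H}^{e,b}$ of
nonsingular $n$-pointed genus $g$ curves together with a rational function
of degree $e$ having exactly $b$ branch points in $\CC$.\footnote{The
markings serve only to remove automorphisms, so that low genera need no
separate treatment.} By the Riemann-Hurwitz formula, $b\leq 2g+2e-2$. The
branch points determine the cover up to finitely many choices of monodromy,
so $\dim\mathcal{H}^{e,b}\leq b+n$. Since
$\dim\mathcal{M}_{g,n}=3g-3+n$, the functions of type $(e,b)$ on the
general curve $C$ form a family of dimension at most $b-3g+3$.

Every point of $\phi^{-1}(0)\setminus\Delta$ can be written as
$$(f^*\infty+B\, ,\ f^*0+B)$$
with $f$ of some type $(e,b)$ and $B\in C_{d-e}$. Scaling $f$ does not
change the pair. The pairs of type $(e,b)$ therefore form a locus of
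dimension at most
$$(b-3g+3)-1+(d-e)\ \leq\ d+e-g\ \leq\ 2d-g\, ,$$
and both inequalities are equalities only if $f$ is simple. On the other
hand, every component of a fiber of $\phi$ has dimension at least
$2d-g=n-1$. Hence $Z$ has pure dimension $n-1$, and (i) holds on a dense
open set.

Let $(D,D')=(f^*\infty,f^*0)$ with $f$ simple. Since $C$ is general,
generic smoothness for the map from the nonsingular Hurwitz space
$\mathcal{H}^{d,2g+2d-2}$ to $\mathcal{M}_{g,n}$ shows that $f$ extends
over every first order deformation of $C$. In other words, the obstruction
map
$$df:H^1(C,T_C)\rightarrow H^1(C,f^*T_{\PP^1})$$
is zero. The map is also surjective, because the cokernel of
$T_C\hookrightarrow f^*T_{\PP^1}$ has finite support. Since
$f^*T_{\PP^1}\cong\OO_C(D+D')$, Serre duality yields
$$H^0(C,\omega_C(-D-D'))=0\, .$$
Up to the sign of the second factor, the transpose of $d\phi$ at $(D,D')$
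is the restriction map
$$H^0(C,\omega_C)\rightarrow H^0(\omega_C|_D)\oplus H^0(\omega_C|_{D'})\, .$$
As $D$ and $D'$ are disjoint, the kernel is $H^0(C,\omega_C(-D-D'))$, and
(ii) follows.
\end{proof}

\subsection{Bidegrees}

\begin{proposition}\label{bidegrees}
For $i,j\geq 0$ with $i+j=n-1$,
$$\int_Z x^iy^j=\binom{g}{d-i}-\binom{g}{d}\, .$$
\end{proposition}

\begin{proof}
\noindent\textbf{Step 1. The full fiber.} We first show
\begin{equation}\label{full}
\int_{C_d\times C_d}x^iy^j\cdot\phi^*[0]=\binom{g}{d-i}\, .
\end{equation}
Let $a=d-i$ and $a'=d-j$, so $a+a'=g$. If $a$ or $a'$ is negative, both
sides of \eqref{full} vanish. Otherwise, $x^iy^j$ is the class of
$C_a\times C_{a'}$, embedded by adding fixed points, and the integral is
the degree of the restriction of $\phi$ to $C_a\times C_{a'}$. Up to
translation, the composition $C^g\rightarrow C_a\times C_{a'}\rightarrow J$
is
$$(q_1,\ldots,q_g)\mapsto q_1+\ldots+q_a-q_{a+1}-\ldots-q_g\, .$$
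The minus signs multiply the pullback of a nonzero holomorphic $g$-form
$\Omega$ on $J$ by $(-1)^{a'}$. They do not affect the pullback of
$\Omega\wedge\overline{\Omega}$, so they do not affect the degree. With all
signs positive, the degree is $g!$, since $C_g\rightarrow\mathrm{Pic}^g(C)$
is birational by Jacobi inversion. Dividing by $a!\,a'!$ gives
\eqref{full}.

\vspace{5pt}
\noindent\textbf{Step 2. The diagonal.} By Lemma \ref{dimension}, the
scheme $\phi^{-1}(0)$ is generically reduced and of the expected dimension
away from $\Delta$. Hence, $\phi^*[0]$ and $[Z]$ agree in the Chow group of
the complement of $\Delta$. By the exact sequence
\cite[Proposition 1.8]{Ful}
$$\mathsf{CH}_{n-1}(\Delta)\rightarrow\mathsf{CH}_{n-1}(C_d\times C_d)
\rightarrow\mathsf{CH}_{n-1}\big((C_d\times C_d)\setminus\Delta\big)
\rightarrow 0\, ,$$
we can write $\phi^*[0]=[Z]+\beta$ for a cycle $\beta$ supported on
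$\Delta$. The classes $x$ and $y$ have the same restriction to $\Delta$, so
$\delta=\int_\beta x^iy^j$ is independent of $(i,j)$. By \eqref{full},
\begin{equation}\label{unknown}
\int_Z x^iy^j=\binom{g}{d-i}-\delta\, .
\end{equation}

\vspace{5pt}
\noindent\textbf{Step 3. A vanishing bidegree.} Every point
$(f^*\infty,f^*0)$ of $Z^\circ$ lies on the curve
$$\{\,(f^*\infty,f^*c)\ |\ c\in\CC\,\}\subset Z\, ,$$
which is contracted by the first projection $Z\rightarrow C_d$. The image
of the projection therefore has dimension less than $n-1$. Since $x$ is
pulled back from the image, $\int_Z x^{n-1}=0$. The case $i=n-1$ of
\eqref{unknown} now gives
\[
\delta=\binom{g}{d-n+1}=\binom{g}{g-d}=\binom{g}{d}\, .\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{closed}}

\subsection{A \texorpdfstring{$\PP^1$}{P1}-bundle of functions}

Let $\mathcal{D}$ and $\mathcal{D}'$ be the universal divisors on
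$C\times Z$. The line bundle $\OO(\mathcal{D}-\mathcal{D}')$ is trivial on
every fiber over the reduced scheme $Z$, so it is the pullback of a line
bundle $N$ on $Z$. The fiber of $N$ at $(D,D')$ is
$H^0(C,\OO_C(D-D'))$, the line spanned by a function with divisor $D'-D$.
Restriction to $\{p\}\times Z$ shows $c_1(N)=x-y$. Let
$$Y=\PP(\OO_Z\oplus N)\rightarrow Z$$
be the bundle of lines in $\OO_Z\oplus N$, and let $\zeta=c_1(\OO_Y(1))$.
The space $Y$ is projective of pure dimension $n$. Since
$(\OO\oplus N)\otimes\OO_Y(1)$ has a nowhere vanishing section,
\begin{equation}\label{relation}
\zeta\,(\zeta+x-y)=0\, .
\end{equation}

We write the points of $Y$ as $(D,D',[c:f])$. The functions of degree $d$
inject into $Y$ by
$$f\mapsto(f^*\infty,f^*0,[1:f])\, .$$
Those lying over $Z^\circ$ are simple and form a nonsingular dense open set
$Y^\circ\subset Y$.

Both $\OO$ and $\OO(\mathcal{D}-\mathcal{D}')$ are subsheaves of
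$\OO(\mathcal{D})$. The two components of
$\OO_Y(-1)\rightarrow\OO\oplus N$ therefore define sections
$$s_0,s_1\in H^0\big(C\times Y,\ \OO(\mathcal{D})\otimes\OO_Y(1)\big)\, .$$
Over the point $(D,D',[c:f])$, they are $c$ and $f$ viewed as sections of
$\OO_C(D)$. In particular, over no point of $Y$ do both vanish identically
on $C$. Over a function $f$ of degree $d$, they have no common zero, and
$f=s_1/s_0$.

\subsection{Incidence conditions}

\begin{proposition}\label{count}
If \eqref{range} holds, then
$\displaystyle\ \Tev_{g,\ell,r}=\int_Y x^r(x+\zeta)^{n-r}$.
\end{proposition}

\begin{proof}
The choices of the $p_i$ and $t_i$ are parameterized by
$$S=(C\times\CC)^{n-r}\times C^r\, ,\ \ \ \ \dim S=2n-r\, .$$
Let $I\subset Y\times S$ be the subscheme defined by the $n$ equations
\begin{equation}\label{equations}
s_1(p_i)=t_i\,s_0(p_i) \ \ \text{for}\ i\leq n-r\, ,\ \ \ \ \ \
p_i\in D \ \ \text{for}\ i>n-r\, .
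\end{equation}
For functions of degree $d$, these are exactly the conditions
\eqref{incidence}. The fiber of $I$ over a point of $Y$ is
$\Gamma^{n-r}\times D^r$, where
$$\Gamma=\{\,(p,t)\in C\times\CC\ |\ s_1(p)=t\,s_0(p)\,\}\, .$$

\noindent $\bullet$ Over every point of $Y$, the equation of $\Gamma$ is
nontrivial, so $\dim\Gamma\leq 1$. The part of $I$ over
$Y\setminus Y^\circ$ thus has dimension at most $(n-1)+(n-r)$ and does not
dominate $S$.

\vspace{5pt}
\noindent $\bullet$ Over $f\in Y^\circ$, the curve $\Gamma$ is the graph of
$f$ on $C\setminus D$, and $D$ is reduced. The fiber
$\Gamma^{n-r}\times D^r$ is then nonsingular of codimension $n$ in $S$, so
the $n$ equations have independent differentials. The part of $I$ over
$Y^\circ$ is therefore nonsingular of dimension $2n-r$. The locus where
some $t_i$ is a branch point of $f$ has positive codimension in each fiber,
and does not dominate $S$.

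\vspace{5pt}
By generic smoothness, the fiber of $I$ over a general point of $S$ is a
finite reduced subscheme of $Y^\circ$. Its points are precisely the
functions counted in Section \ref{functions}. By \eqref{equations}, the
fiber is the common zero scheme in $Y$ of sections of $n$ line bundles, of
which $n-r$ have class $x+\zeta$ and $r$ have class $x$. The number of
points is the product of these classes.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{conclusion}

Suppose \eqref{range} holds, and let $h=x+\zeta$. Relation
\eqref{relation} reads $\zeta h=\zeta y$, so
$$x^rh^{n-r}-x^n\ =\ (h-x)\sum_{i=r}^{n-1}x^i\,h^{n-1-i}
\ =\ \zeta\sum_{i=r}^{n-1}x^i\,y^{n-1-i}\, .$$
The class $x^n$ vanishes on $Y$ because $\dim Z=n-1$, and $\zeta$ has
degree $1$ on the fibers of $Y\rightarrow Z$. By Propositions \ref{count}
and \ref{bidegrees},
$$\Tev_{g,\ell,r}=\sum_{i=r}^{n-1}\int_Z x^i\,y^{n-1-i}
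=\sum_{i=r}^{n-1}\left[\binom{g}{d-i}-\binom{g}{d}\right].$$

If \eqref{range} fails, we must check that the last sum is $0$. For
$r\geq n$, the sum is empty. For $r=n-1$, the only term is
$\binom{g}{g-d}-\binom{g}{d}=0$. For $d<r\leq n-2=2d-g-1$, we have $d>g$,
and every binomial coefficient in the sum vanishes. \qed

\subsection{Proof of Theorem \ref{closed}}

The inequality $g<r-2\ell-1$ means $r>n-2$, and the degree is then $0$ by
definition. Let $r\leq n-2$. The terms $\binom{g}{d-i}$ of Theorem
\ref{main} are the $\binom{g}{k}$ with $-\ell-1\leq k\leq d-r$. By the
symmetry $k\leftrightarrow g-k$,
$$\sum_{k>d-r}\binom{g}{k}=\sum_{k\leq r-\ell-2}\binom{g}{k}
\ \ \ \ \text{and} \ \ \ \ \binom{g}{d}=\binom{g}{-\ell-1}\, .$$
After subtracting the missing terms from $2^g$, we find
$$\Tev_{g,\ell,r}=2^g-2\sum_{k=0}^{-\ell-2}\binom{g}{k}
-(n-r+1)\binom{g}{-\ell-1}-\sum_{k=-\ell}^{r-\ell-2}\binom{g}{k}\, .$$
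Since $n-r+1=d-(r-\ell-3)$ and
$d\binom{g}{-\ell-1}=-\ell\binom{g}{-\ell}$, we obtain
$$\Tev_{g,\ell,r}=2^g-2\sum_{k=0}^{-\ell-2}\binom{g}{k}
+(r-\ell-3)\binom{g}{-\ell-1}+\ell\binom{g}{-\ell}
-\sum_{k=-\ell}^{r-\ell-2}\binom{g}{k}\, .$$
For $r=1$, the last sum is empty. For $r>1$, we split off its first term.
The results are the two stated formulas. \qed

\section{Path counting}\label{paths}

The recursion on which \cite{CPS} is based is now a consequence of the
formula.

\begin{corollary}[{\cite[Proposition 7]{CPS}}]\label{recursion}
For $g,r\geq 1$ and $\ell\in\mathbb{Z}$,
$$\Tev_{g,\ell,r}=\Tev_{g-1,\ell,\max(1,r-1)}+\Tev_{g-1,\ell+1,r+1}\, .$$
\end{corollary}

\begin{proof}
The summand of Theorem \ref{main} vanishes at $i=0$, so the lower limit
$\max(1,r-1)$ may be replaced by $r-1$. The two degrees on the right have
parameters $(d-1,n-1)$ and $(d,n+1)$ in place of $(d,n)$. After shifting
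the index, they are
$$\sum_{i=r}^{n-1}\left[\binom{g-1}{d-i}-\binom{g-1}{d-1}\right]
\ \ \ \text{and} \ \ \
\sum_{i=r}^{n-1}\left[\binom{g-1}{d-i-1}-\binom{g-1}{d}\right].$$
Pascal's rule completes the proof.
\end{proof}

For completeness, we deduce the path formula. The induction is the one in
\cite{CPS}, written with generating series. For $\ell\leq 0$ and
$r,s\geq 1$, let
$$\mathsf{T}_{\ell,r}=\sum_{j\geq 0}\Tev_{r-2\ell-1+j,\ell,r}\,z^j\, ,
\ \ \ \ \ \
\mathsf{E}_s=\sum_{j\geq 0}z^j\sum_{k=0}^{j}\binom{s+j-1}{k}\, .$$
Let $\mathsf{P}(\ell,r)$ be the set of lattice paths from $(0,1)$ to
$(\ell,r)$ in the quadrant $\mathbb{Z}_{\leq 0}\times\mathbb{Z}_{\geq 1}$
with steps $(0,1)$ and $(-1,-1)$. Write $\mathsf{Ind}(\gamma)$ for the
number of lattice points of a path $\gamma$ on the boundary of the
quadrant.

\begin{corollary}[{\cite[Theorem 4]{CPS}}]
For $\ell\leq 0$ and $r\geq 1$,
$$\mathsf{T}_{\ell,r}=\sum_{\gamma\in\mathsf{P}(\ell,r)}
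\mathsf{E}_{\mathsf{Ind}(\gamma)}\, .$$
\end{corollary}

\begin{proof}
For $\ell=0$, there is a single path, of index $r$, and the claim is
\eqref{positive}. For $\ell<0$, Corollary \ref{recursion} gives
$$(1-z)\,\mathsf{T}_{\ell,1}=\mathsf{T}_{\ell+1,2}\, ,\ \ \ \ \ \
\mathsf{T}_{\ell,r}=\mathsf{T}_{\ell,r-1}+\mathsf{T}_{\ell+1,r+1}
\ \ \text{for}\ r>1\, .$$
The sums over paths satisfy the same relations. Indeed, deleting the last
step lowers the index by $1$ if $r=1$ and preserves it if $r>1$, and
$(1-z)\,\mathsf{E}_{s+1}=\mathsf{E}_s$ by Pascal's rule. We conclude by
induction on the length $r-2\ell-1$ of the paths.
\end{proof}

\end{document}
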